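\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\lsp}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Ideals of groupoid algebras]{Ideals of algebras associated to minimal non-Hausdorff groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a faithful action of an ample groupoid on a countable set, we realize the stabilized annihilator of the permutation module as the singular ideal of a minimal effective ample groupoid with finitely generated Steinberg algebras. One groupoid does this over every field and for the reduced $\cs$-algebra. We deduce that ideal lattices can be prescribed independently in each prime characteristic and in the $\cs$-algebra, while the algebra stays simple in characteristic zero. We also show that the algebraic singular ideal need not be dense in the analytic one when all isotropy groups are abelian.
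\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A minimal effective Hausdorff ample groupoid has a simple Steinberg algebra over every field and a simple reduced $\cs$-algebra. Clark, Exel, Pardo, Sims and Starling \cite{CEPSS} found that without the Hausdorff hypothesis one more condition is needed: the ideal of \emph{singular} functions, those whose support has empty interior, must vanish. This condition is sensitive to the coefficients. For the Grigorchuk group it holds over $\CC$ and in the $\cs$-algebra, but fails in characteristic two (see also \cite{Nek16}).

Most later work concerns whether the singular ideal is zero. Steinberg and Szak\'acs showed that any set of primes can be the set of characteristics in which simplicity fails \cite{SS21}, whereas the algebra of a contracting self-similar group, if it is ever simple, is simple in all but finitely many characteristics \cite{SS23}. Vanishing criteria, and comparisons of the algebraic and analytic conditions, appear in \cite{BGHL,GNSV,Hume25,Hume26}. Less is known about a singular ideal that is not zero. Gonzales and Hume \cite{GH} describe its compactly supported elements, and prove that they are dense for amenable groupoids with finite-by-nilpotent isotropy. Mart\'inez and Szak\'acs \cite{MS} show that they are not always dense.

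In this paper we ask what ideals the algebras of a minimal effective groupoid can have, and how much the ideals of one of these algebras say about those of another. Write $\Lat(A)$ for the lattice of ideals of $A$ (closed ideals, if $A$ is a $\cs$-algebra) and $\Lat^\circ(A)$ for the set of proper ideals. Choose any second-countable Hausdorff ample groupoids $\Hh_0$, $\Hh_\infty$ and $\Hh_p$, one for each prime $p$; they may be empty. Our main result, Theorem~\ref{thm:main}, produces a single minimal effective ample groupoid $\G$ on the Cantor set, with finitely generated Steinberg algebras, such that
\begin{align*}
\Lat^\circ A_\KK(\G)&\cong \Lat A_\KK(\Hh_0) &&\text{if }\operatorname{char}\KK=0,\\
\Lat^\circ A_\KK(\G)&\cong \Lat A_\KK(\Hh_0)\times\Lat A_\KK(\Hh_p) &&\text{if }\operatorname{char}\KK=p,\\
\Lat^\circ \cs_r(\G)&\cong \Lat \cs_r(\Hh_0)\times\Lat \cs_r(\Hh_\infty).
\end{align*}
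Some link to characteristic zero is unavoidable, since a nonzero singular function in characteristic zero gives one in every characteristic \cite{SS21} and one in the $\cs$-algebra. When $\Hh_0$ is empty, however, the remaining lattices are unrelated. Taking only $\Hh_\infty$ nonempty gives examples in which the answer to the third question of \cite{CEPSS} is negative. The content of the theorem is that the entire ideal structure, and not just simplicity, can be chosen freely.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:st} we attach a minimal effective groupoid to an ample groupoid acting on a set, and list all ideals of its Steinberg algebra in Theorem~\ref{thm:alg}. The construction is a groupoid form of Kumjian's Cuntz--Pimsner algebras \cite{Kum}. For groups it is a self-similar action on an infinite alphabet, a source of examples already used in \cite{SS21,MS}; a related non-minimal construction is in \cite[Section~6]{Hume25}.

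Section~\ref{sec:an} treats the reduced $\cs$-algebra. We then adapt the sparse wreath product embedding of B.~H.~Neumann and H.~Neumann \cite{NN} to obtain finite generation without creating new singular functions. The outcome is a general realization theorem, Theorem~\ref{thm:realize}.

In Section~\ref{sec:ex} we find a permutation module that is unfaithful only in characteristic $p$, and one that is unfaithful only after completion. These give Theorem~\ref{thm:main}. We finish by showing that amenability of the groupoid cannot be dropped from the density theorem of \cite{GH}, even for minimal effective groupoids with abelian isotropy.

Our methods leave the following questions open.

1. Are the compactly supported singular functions dense in the singular ideal of every \emph{amenable} groupoid \cite[Question~1]{GH}? We do not settle this. Our construction transports ideals into minimal groupoids, but the examples of non-density that we feed into it are not amenable.

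2. Which families of lattices occur when the Steinberg algebras are required to be finitely presented?

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Ample groupoids and their algebras}

\medskip

All groupoids are second countable and ample, with Hausdorff unit space, and $\KK$ is a field. The Steinberg algebra $A_\KK(\G)$ is the span of the characteristic functions $1_B$ of compact open bisections, under convolution \cite{St}. The ring $A_\Z(\G)$ is defined in the same way, and it spans every $A_\KK(\G)$.

For a unit $u$ put $\G_u=s^{-1}(u)$. We write $L_u$ for the regular representation on the vector space with basis $\G_u$, or on $\ell^2(\G_u)$. The reduced $\cs$-algebra $\cs_r(\G)$ is the completion of $A_\CC(\G)$ in the norm $\|f\|_r=\sup_u\|L_u(f)\|$. Its elements are regarded as functions on $\G$, so that the $(\eta,\gamma)$ entry of $L_u(f)$ is $f(\eta\gamma^{-1})$; we have $\|f\|_\infty\le\|f\|_r$. A function is \emph{singular} if the set where it is nonzero has empty interior. We write $\s_\KK(\G)$ and $J(\G)$ for the singular elements of $A_\KK(\G)$ and $\cs_r(\G)$.

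We write $M_\infty(I)$ for the finitely supported matrices over $I$ indexed by a countably infinite set, and $\Kk$ for the compact operators.

\medskip

\noindent\textbf{Groupoids of germs}

\medskip

Take a countable inverse monoid of homeomorphisms between clopen subsets of a compact, totally disconnected metrizable space. Two of these maps have the same \emph{germ} at a point if they agree on a neighbourhood of it. The germs form an effective ample groupoid. We identify each map with the compact open bisection consisting of its germs.

\medskip

\noindent\textbf{Permutation modules}

\medskip

An \emph{$\Hh$-set} is a countable set $X$ with an action of the groupoid $\Hh$, with anchor map $\rho:X\to\Hh^{(0)}$. No continuity is required. A compact open bisection $B$ induces a partial bijection $x\mapsto Bx$ of $X$ with domain $\rho^{-1}(s(B))$. The formula
\[
\sigma(a)\delta_x=\sum_{s(\gamma)=\rho(x)}a(\gamma)\,\delta_{\gamma x}
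\]
defines a representation of $A_\KK(\Hh)$ by row- and column-finite matrices $(\sigma(a)_{x'x})$. Over $\CC$ it is a $*$-representation on $\ell^2(X)$. Let $D(\Hh,X)$ be the completion of $A_\CC(\Hh)$ in the norm $\max\{\|a\|_r,\|\sigma(a)\|\}$, and put
\[
I_\KK(\Hh,X)=\ker\sigma\subseteq A_\KK(\Hh),\qquad I_*(\Hh,X)=\ker\sigma\subseteq D(\Hh,X).
\]

\begin{definition}
The $\Hh$-set $X$ is \emph{faithful} if $\rho(X)$ is dense and every compact open bisection $B\nsubseteq\Hh^{(0)}$ moves some point of $X$.

Points $x,y\in X$ have the same \emph{type} for compact open bisections $B_1,\dots,B_n$ if, for all $i$ and $j$, $B_ix$ is defined exactly when $B_iy$ is, and $B_ix=B_jx$ exactly when $B_iy=B_jy$. We call $X$ \emph{recurrent} if, for every such finite list, each type that occurs does so infinitely often.

The pair $(\Hh,X)$ is \emph{admissible} if $\Hh^{(0)}$ is compact and nonempty, and $X$ is faithful and recurrent.
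\end{definition}

Faithfulness of $X$ does not imply that $\sigma$ is injective.

\begin{lemma}\label{lem:rec}
Let $X$ be a recurrent $\Hh$-set.
\begin{enumerate}
\item If $a\in A_\KK(\Hh)$ has $\sigma(a)\ne0$ and $F\subseteq X$ is finite, then $\sigma(a)_{x'x}\ne0$ for some $x,x'\notin F$.
\item The algebra $\sigma(D(\Hh,X))$ contains no nonzero compact operator.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=\sum c_i1_{B_i}$, and suppose that $\sigma(a)$ has a nonzero entry at $(B_1x,x)$. It has the same entry at $(B_1y,y)$ for each of the infinitely many $y$ of the same type as $x$. Since $B_1$ acts injectively, (1) follows.

For (2), fix $x$ and enumerate the compact open bisections. Choose distinct points $x_n$ such that $x_n$ has the same type as $x$ for the first $n$ of them. Then $\|\sigma(d)\delta_{x_n}\|\to\|\sigma(d)\delta_x\|$ for $d\in A_\CC(\Hh)$, and hence for all $d\in D(\Hh,X)$. If $\sigma(d)$ is compact, this limit is zero.
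\end{proof}

\section{Ideals of Steinberg algebras}\label{sec:st}

Throughout this section $(\Hh,X)$ is admissible and $Z=\Hh^{(0)}$. Note that $\rho^{-1}(U)$ is infinite for every nonempty clopen $U\subseteq Z$.

\subsection{A minimal groupoid}

Let $X^*$ be the set of finite words in $X$, including the empty word, and put
\[
\Omega=X^\N\sqcup\{\alpha z:\alpha\in X^*,\ z\in Z\}.
\]
For clopen $U\subseteq Z$, let
\[
\widehat U=U\cup\{x\omega:x\in\rho^{-1}(U),\ \omega\in\Omega\}.
\]
Thus $\widehat Z=\Omega$. Give $\Omega$ the coarsest topology in which all the sets $\alpha\widehat U$ are clopen.

\begin{lemma}\label{lem:cantor}
The space $\Omega$ is a Cantor set, and every nonempty open subset contains a cylinder $\alpha\Omega$. The cylinders containing an infinite word form a neighbourhood base at that word. The sets $\alpha(\widehat U\setminus F\Omega)$, with $z\in U$ and $F\subseteq X$ finite, form a neighbourhood base at $\alpha z$.
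\end{lemma}

\begin{proof}
The countably many sets $\alpha\widehat U$ separate points, so $\Omega$ is metrizable and totally disconnected. Topologize $W=X\sqcup Z$ so that the points of $X$ are isolated and the sets $(U\cup\rho^{-1}(U))\setminus F$ are basic neighbourhoods of points of $Z$. Since $Z$ is compact, so is $W$. Truncation after the first letter in $Z$, if there is one, is a surjection $W^\N\to\Omega$ under which each $\alpha\widehat U$ has clopen preimage. So $\Omega$ is compact.

Each proposed neighbourhood base is a directed family of clopen sets whose intersection is a single point, so it is a base by compactness. Finally, $\alpha(\widehat U\setminus F\Omega)$ contains $\alpha x\Omega$ for any $x\in\rho^{-1}(U)\setminus F$. In particular there are no isolated points.
\end{proof}

For $\alpha\in X^*$, define $s_\alpha:\Omega\to\alpha\Omega$ by $s_\alpha(\omega)=\alpha\omega$. For a compact open bisection $B$ of $\Hh$, define $\widehat B:\widehat{s(B)}\to\widehat{r(B)}$ by
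\[
\widehat B(s(\gamma))=r(\gamma)\quad(\gamma\in B),\qquad \widehat B(x\omega)=(Bx)\omega .
\]
These are homeomorphisms between clopen sets. We have $\widehat B\widehat C=\widehat{BC}$ and $\widehat Bs_x=s_{Bx}$, where the last map is empty if $Bx$ is undefined. It follows that the maps $s_\alpha\widehat Bs_\beta^{-1}$ form an inverse monoid.

\begin{definition}
We write $\G(\Hh,X)$ for the groupoid of germs of this inverse monoid.
\end{definition}

For the rest of the section put $\G=\G(\Hh,X)$. It is effective. It is also minimal, because the orbit of $\omega$ contains every $\alpha\omega$.

\begin{lemma}\label{lem:embed}
The assignment $1_B\mapsto1_{\widehat B}$ extends to unital embeddings $A_\KK(\Hh)\to A_\KK(\G)$ and $D(\Hh,X)\to\cs_r(\G)$. For $\omega\in X^\N$, the representation $L_\omega$ restricts to a multiple of $\sigma$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega$ and let $\G_\omega^Z=\G_\omega\cap r^{-1}(Z)$. The map $(x,g)\mapsto s_xg$ is a bijection from $X\times\G_\omega$ onto $\G_\omega\setminus\G_\omega^Z$. On this part of $\G_\omega$, the operator $L_\omega(1_{\widehat B})$ is $\sigma(1_B)\otimes1$. If $\omega$ is infinite, then $\G_\omega^Z$ is empty.

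Suppose that $\omega=\beta z$. Send $\gamma\in\Hh_z$ to the germ at $\omega$ of $\widehat Bs_\beta^{-1}$, where $B$ is any compact open bisection containing $\gamma$. This is a well-defined surjection $\Hh_z\to\G_\omega^Z$.

To see that it is injective, suppose that $\gamma\in B$ and $\gamma'\in C$ have the same image. Then $r(\gamma)=r(\gamma')$, and $\widehat B=\widehat C$ on a neighbourhood $\widehat U\setminus F\Omega$ of $z$. So the bisection $C^{-1}BU$ moves no point outside the finite set $F$. By recurrence it moves no point at all, and by faithfulness it consists of units. It contains $\gamma'^{-1}\gamma$, so $\gamma=\gamma'$.

Under this bijection $L_\omega(1_{\widehat B})$ acts on $\G^Z_\omega$ as $L_z(1_B)$. So for $a=\sum c_i1_{B_i}$,
\[
L_\omega\Big(\sum c_i1_{\widehat B_i}\Big)\cong
\begin{cases}
\sigma(a)\otimes1&\text{if }\omega\in X^\N,\\
L_z(a)\oplus(\sigma(a)\otimes1)&\text{if }\omega=\beta z.
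\end{cases}
\]
All the assertions follow.
\end{proof}

We treat these embeddings as inclusions. We also write $s_\alpha$ and $s_\alpha^*$ for the characteristic functions of the bisections $s_\alpha$ and $s_\alpha^{-1}$. For $a\in A_\KK(\Hh)$ and $x,y\in X$, we then have
\begin{equation}\label{eq:rel}
s_x^*s_y=\delta_{x,y}1,\qquad as_x=\sum_{x'}\sigma(a)_{x'x}\,s_{x'},\qquad s_x^*a=\sum_{x'}\sigma(a)_{xx'}\,s_{x'}^*.
\end{equation}
Every compact open bisection of $\G$ is a finite disjoint union of restrictions of the maps $s_\alpha\widehat Bs_\beta^{-1}$ to clopen sets. Every clopen set is a Boolean combination of the sets $\alpha\widehat U$. Hence
\begin{equation}\label{eq:span}
A_\KK(\G)=\lsp\{s_\alpha as_\beta^*:\alpha,\beta\in X^*,\ a\in A_\KK(\Hh)\},
\end{equation}
and the same holds over $\Z$.

\subsection{Singular elements}

\begin{lemma}\label{lem:sing}
\leavevmode
\begin{enumerate}
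\item If $E,E'$ are compact open bisections of $\G$ and $\omega\in X^\N$, then some neighbourhood of $\omega$ is either contained in or disjoint from $s(E\cap E')$.
\item An element $f$ of $A_\KK(\G)$ or $\cs_r(\G)$ is singular if and only if $L_\omega(f)=0$ for all $\omega\in X^\N$.
\end{enumerate}
In particular, $\s_\KK(\G)$ is a proper ideal and $J(\G)$ is a proper closed ideal.
\end{lemma}

\begin{proof}
For (1), the sets $s(E)$ and $s(E')$ are clopen, so we may assume that both contain $\omega$. Over a small cylinder $\beta\Omega$ containing $\omega$, the two bisections agree with maps $s_\alpha s_\beta^{-1}$ and $s_{\alpha'}s_\beta^{-1}$. If these maps have a germ in common, then they agree on a cylinder $\beta\mu\Omega$. Evaluating at a point $\beta\mu z$ gives $\alpha=\alpha'$.

For (2), put $\G^\infty=s^{-1}(X^\N)$. Since $X^\N$ is invariant, the stated condition says that $f$ vanishes on $\G^\infty$. This set is dense, so the condition implies that $f$ is singular. By (1), each $1_E$ is constant near every point of $\G^\infty$. So $f$ is continuous at these points, where $\KK$ is discrete in the algebraic case and we take a uniform limit in the analytic case. If $f$ is nonzero at such a point, it is therefore nonzero on an open set.
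\end{proof}

\subsection{The ideal lattice}

Abbreviate $I_\KK(\Hh,X)$ to $I$. For an ideal $I'$ of $A_\KK(\Hh)$ contained in $I$, put
\[
M(I')=\lsp\{s_\alpha as_\beta^*:\alpha,\beta\in X^*,\ a\in I'\}.
\]

\begin{thm}\label{thm:alg}
The map $I'\mapsto M(I')$ is an order isomorphism from the ideals of $A_\KK(\Hh)$ contained in $I$ onto the proper ideals of $A_\KK(\G)$. Moreover,
\[
\s_\KK(\G)=M(I)\cong M_\infty(I).
\]
\end{thm}

\begin{proof}
By \eqref{eq:rel} we have
\begin{equation}\label{eq:kill}
as_x=0=s_x^*a\qquad(a\in I,\ x\in X).
\end{equation}
Together with \eqref{eq:rel} and \eqref{eq:span}, this shows that $M(I')$ is an ideal. Lemmas~\ref{lem:embed} and~\ref{lem:sing} give $M(I)\subseteq\s_\KK(\G)$.

Write $f\in A_\KK(\G)$ as a finite sum $\sum s_\mu a_{\mu\nu}s_\nu^*$ over distinct pairs $(\mu,\nu)$. Let $F$ be the set of letters occurring in these words.

Suppose first that some $a_{\alpha\beta}\notin I$, and choose such a pair with $|\alpha|+|\beta|$ minimal. By Lemma~\ref{lem:rec} there are $x,x'\notin F$ with $c=\sigma(a_{\alpha\beta})_{x'x}\ne0$. Since $x,x'\notin F$, the term indexed by $(\mu,\nu)$ contributes to $s_{\alpha x'}^*fs_{\beta x}$ only if $\mu$ is a prefix of $\alpha$ and $\nu$ is a prefix of $\beta$. If such a pair differs from $(\alpha,\beta)$, then $a_{\mu\nu}\in I$ by minimality, and its contribution vanishes by \eqref{eq:kill}. Hence
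\[
s_{\alpha x'}^*\,f\,s_{\beta x}=s_{x'}^*\,a_{\alpha\beta}\,s_x=c1 .
\]
So every proper ideal is contained in $M(I)$. In particular, $\s_\KK(\G)=M(I)$.

Now suppose that all $a_{\mu\nu}$ lie in $I$, and put $q=1-\sum_{x\in F}s_xs_x^*$. Then \eqref{eq:kill} gives
\begin{equation}\label{eq:entry}
q\,s_\alpha^*\,f\,s_\beta\,q=a_{\alpha\beta}
\end{equation}
for all $\alpha$ and $\beta$. Therefore $M(I')\cap I=I'$, and every ideal $N\subseteq M(I)$ equals $M(N\cap I)$.

Finally, \eqref{eq:kill} shows that $(a_{\mu\nu})\mapsto\sum s_\mu a_{\mu\nu}s_\nu^*$ is multiplicative on $M_\infty(I)$, and \eqref{eq:entry} shows that it is injective.
\end{proof}

\section{Groupoid \texorpdfstring{$\cs$}{C*}-algebras}\label{sec:an}

\subsection{The singular ideal}

We use the following theorem of Kumjian. Its universal property is that of a Toeplitz--Pimsner algebra \cite{Pim}, and the last sentence is part of \cite[Theorem~4.6.25]{BO}.

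\begin{thm}[\cite{Kum}]\label{thm:kum}
Let $A$ be a separable unital $\cs$-algebra acting faithfully and unitally on a separable Hilbert space $H\neq0$, and suppose that $A$ contains no nonzero compact operator. Let $\mathcal T$ be the universal $\cs$-algebra generated by a unital copy of $A$ and elements $S_\xi$, linear in $\xi\in H$, subject to
\[
S_\eta^*S_\xi=(\xi\mid\eta)1\quad\text{and}\quad aS_\xi=S_{a\xi}.
\]
Then $\mathcal T$ is simple and purely infinite. It is nuclear if $A$ is.
\end{thm}

\begin{thm}\label{thm:an}
Let $(\Hh,X)$ be admissible and let $\G=\G(\Hh,X)$. Then
\[
J(\G)=\overline{\lsp}\{s_\alpha ds_\beta^*:\alpha,\beta\in X^*,\ d\in I_*(\Hh,X)\}\cong\Kk\otimes I_*(\Hh,X),
\]
and $J(\G)$ contains every proper closed ideal of $\cs_r(\G)$. If $D(\Hh,X)$ is nuclear, then so is $\cs_r(\G)$.
\end{thm}

\begin{proof}
Write $D=D(\Hh,X)$ and $I_*=I_*(\Hh,X)$, and let $J'$ be the closed span in the statement. For $\xi\in\ell^2(X)$, the series $S_\xi=\sum\xi(x)s_x$ converges in norm, and $S_\eta^*S_\xi=(\xi\mid\eta)1$. By \eqref{eq:rel} and continuity, $dS_\xi=S_{\sigma(d)\xi}$ for all $d\in D$. So \eqref{eq:kill} holds for $I_*$, and $J'$ is an ideal. As in Theorem~\ref{thm:alg}, we obtain an injective $*$-homomorphism $M_\infty(I_*)\to J'$ with dense range. Thus $J'\cong\Kk\otimes I_*$. Lemmas~\ref{lem:embed} and~\ref{lem:sing} give $J'\subseteq J(\G)$.

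By Lemma~\ref{lem:rec}, Theorem~\ref{thm:kum} applies to $A=\sigma(D)\cong D/I_*$. The nonzero algebra $\cs_r(\G)/J'$ is generated by the images of $D/I_*$ and the $S_\xi$, so it is isomorphic to $\mathcal T$. Hence $J'$ is maximal, and $J'=J(\G)$. Nuclearity passes to ideals, quotients and extensions, which proves the last assertion.

Let $N$ be a closed ideal not contained in $J'$. By maximality, $1=f+f'$ with $f\in N$ and $f'\in J'$. Fix $x\in X$. For $d\in I_*$ we have $s_\alpha ds_\beta^*s_x^n=0$ once $n>|\beta|$, so $f's_x^n\to0$. Therefore $(s_x^n)^*fs_x^n\to1$, and $N=\cs_r(\G)$.
\end{proof}

\subsection{Finite generation}

The algebras obtained so far need not be finitely generated. We repair this by running the construction a second time, on the pair supplied by the next proposition.

\begin{prop}\label{prop:fg}
Let $(\Hh,X)$ be admissible and let $\G_1=\G(\Hh,X)$. There is an admissible pair $(\Hh',X')$ with the following properties.
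\begin{enumerate}
\item The action on $X'$ is transitive, and the ring $A_\Z(\Hh')$ is finitely generated.
\item For every $\KK$, the algebra $M_\infty(A_\KK(\G_1))$ is an ideal of $A_\KK(\Hh')$, and $I_\KK(\Hh',X')=M_\infty(\s_\KK(\G_1))$.
\item We have $I_*(\Hh',X')\cong\Kk\otimes J(\G_1)$. If $\cs_r(\G_1)$ is nuclear, then so is $D(\Hh',X')$.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate the compact open bisections of $\G_1$ as $E_1,E_2,\dots$, and fix distinct letters $y,y'\in X$. The map $s_{y'}E_ns_y^{-1}$ has disjoint domain and range. Let $g_n$ be the involution of $\Omega$ that acts by this map on the domain, by its inverse on the range, and trivially elsewhere. In $A_\Z(\G_1)$ we have
\begin{equation}\label{eq:swap}
s_{y'}^*\,1_{g_n}\,s_y=1_{E_n}.
\end{equation}

Consider the lamplighter group
\[
\Lambda=\langle t,u\mid u^2,\ [u,t^jut^{-j}]\ (j\in\Z)\rangle,
\]
with identity $e$. Put $N=\Z\sqcup\Lambda$, and let $Z'=(N\times\Omega)\cup\{\infty\}$ be the one-point compactification. Define homeomorphisms $T$ and $V$ of $Z'$, both fixing $\infty$, by
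\begin{align*}
T(m,\omega)&=(m+1,\omega), & T(l,\omega)&=(tl,\omega),\\
V(2^n,\omega)&=(2^n,g_n\omega), & V(l,\omega)&=(ul,\omega)
\end{align*}
for $m\in\Z$, $n\ge1$ and $l\in\Lambda$, with $V$ fixing all other points.

Let $\Hh''=(N\times N)\times\G_1$, where $N\times N$ is the full equivalence relation. Then $A_\KK(\Hh'')=M_\infty(A_\KK(\G_1))$, and we write $\theta_{ij}$ for its matrix units. Let $\Hh'$ be the groupoid of germs generated by $T$, $V$ and the compact open bisections of $\Hh''$. Its restriction to $N\times\Omega$ is $\Hh''$.

We claim that the group of germs at $\infty$ is $\Lambda$. We have $V^2=1$. For $j\ne0$ there are only finitely many $m$ such that $m$ and $m-j$ are both powers of two, so $[V,T^jVT^{-j}]$ is trivial near $\infty$. Thus $\Lambda$ maps onto the group of germs. The map is injective because $\Lambda$ acts freely on $\Lambda\times\Omega$.

For each $l\in\Lambda$, let $w_l$ be the characteristic function of a word in $T^{\pm1}$ and $V$ with germ $l$ at $\infty$. A compact open bisection containing $l$ agrees with this word near $\infty$. So every element of $A_\KK(\Hh')$ or $A_\Z(\Hh')$ has the form
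\begin{equation}\label{eq:decomp}
a=\sum_lc_lw_l+b,
\end{equation}
where the sum is finite and $b$ belongs to the algebra of $\Hh''$.

Fix $\omega_0\in X^\N$, and let $X'$ be the source fibre of $\Hh'$ at $(0,\omega_0)$, with the action by left multiplication. So $X'=N\times(\G_1)_{\omega_0}$. The action is transitive, $\sigma$ is a regular representation, and $D(\Hh',X')=\cs_r(\Hh')$.

The orbit of $(0,\omega_0)$ is dense in $Z'$. A compact open bisection that is not contained in $Z'$ moves an open set of units, and so moves a point of this orbit. Hence $X'$ is faithful. By Lemma~\ref{lem:sing}(1), all points of $X'$ whose range is close enough to that of a given point have the same type as it. Since $Z'$ has no isolated points, $X'$ is recurrent.

For (1), consider the subring generated by the characteristic functions of $T^{\pm1}$ and $V$, together with
\[
\theta_{00}\otimes s_y,\qquad \theta_{00}\otimes s_{y'}^*,\qquad \theta_{0e}\otimes1,\qquad \theta_{e0}\otimes1 .
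\]
By \eqref{eq:swap} it contains
\[
(\theta_{00}\otimes s_{y'}^*)\,1_{T^{-2^n}VT^{2^n}}\,(\theta_{00}\otimes s_y)=\theta_{00}\otimes1_{E_n}
\]
for every $n$. It contains all matrix units, because $\langle T,V\rangle$ permutes each of the index sets $\Z$ and $\Lambda$ transitively. By \eqref{eq:decomp} it is all of $A_\Z(\Hh')$.

For (2), take $a$ as in \eqref{eq:decomp}. On $\Lambda\times(\G_1)_{\omega_0}$ the operator $\sigma(w_l)$ is $\lambda(l)\otimes1$, where $\lambda$ is the left regular representation of $\Lambda$. The operator $\sigma(b)$ involves only finitely many indices in $N$. So $\sigma(a)=0$ forces every $c_l$ to vanish. Further, $\sigma(b)=0$ if and only if all entries of $b$ lie in $\ker L_{\omega_0}$. This kernel is a proper ideal containing $\s_\KK(\G_1)$, so it equals $\s_\KK(\G_1)$ by Theorem~\ref{thm:alg}.

For (3), let $C\cong\Kk\otimes\cs_r(\G_1)$ be the closure of $A_\CC(\Hh'')$ in $\cs_r(\Hh')$. It is an ideal, and the quotient is generated by the unitary representation $l\mapsto w_l+C$. Since $\Lambda$ is amenable, the quotient is nuclear, and
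\[
\|a+C\|\le\Big\|\sum_lc_l\lambda(l)\Big\|\le\|\sigma(a)\|.
\]
For the second inequality, translate a finitely supported vector in $\ell^2(\Lambda)$ on the right until it avoids the indices involved in $b$. By continuity $\|a+C\|\le\|\sigma(a)\|$ for all $a\in\cs_r(\Hh')$, so $\ker\sigma\subseteq C$. Hence $\ker\sigma=\Kk\otimes\ker L_{\omega_0}$, and $\ker L_{\omega_0}=J(\G_1)$ by Theorem~\ref{thm:an}. The assertion about nuclearity follows from the extension just described.
\end{proof}

\begin{thm}\label{thm:realize}
Let $\Hh$ be a second-countable ample groupoid and let $X$ be a faithful $\Hh$-set. There is a second-countable, minimal, effective ample groupoid $\G$ on the Cantor set such that:
\begin{enumerate}
\item the ring $A_\Z(\G)$ is finitely generated;
\item for every field $\KK$ we have $\s_\KK(\G)\cong M_\infty(I_\KK(\Hh,X))$, and $\Lat^\circ A_\KK(\G)$ is isomorphic to the lattice of ideals of $A_\KK(\Hh)$ contained in $I_\KK(\Hh,X)$;
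\item $J(\G)\cong\Kk\otimes I_*(\Hh,X)$ and $\Lat^\circ\cs_r(\G)\cong\Lat I_*(\Hh,X)$;
\item $\cs_r(\G)$ is nuclear if $D(\Hh,X)$ is.
\end{enumerate}
\end{thm}

\begin{proof}
Adjoin to $\Hh$ a unit at infinity, which is isolated if $\Hh^{(0)}$ is already compact. Adjoin to $X$ one point anchored there, and then replace $X$ by $X\times\N$. The resulting pair is admissible. This adjoins an identity to $A_\KK(\Hh)$ and to $D(\Hh,X)$, and changes neither $I_\KK$ nor $I_*$. So we may assume that $(\Hh,X)$ is admissible.

Take $(\Hh',X')$ from Proposition~\ref{prop:fg}, and put $\G=\G(\Hh',X')$. Fix $x_0\in X'$. By transitivity every $s_x$ has the form $1_Bs_{x_0}$. So by \eqref{eq:span}, the ring $A_\Z(\G)$ is generated by $A_\Z(\Hh')$, $s_{x_0}$ and $s_{x_0}^*$. This proves (1).

Since $A_\KK(\G_1)$ is unital, the ideals of $A_\KK(\Hh')$ contained in $M_\infty(A_\KK(\G_1))$ are exactly the $M_\infty(I')$ with $I'$ an ideal of $A_\KK(\G_1)$. Now (2) follows by applying Theorem~\ref{thm:alg} to both pairs. Likewise, (3) and (4) follow by applying Theorem~\ref{thm:an} to both pairs.
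\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Three kinds of permutation module}

\begin{lemma}\label{lem:zero}
Let $\Gamma_0=\langle a\rangle\times\langle b\rangle\cong(\Z/2)^2$ and $Y_0=\Gamma_0/\langle a\rangle\sqcup\Gamma_0/\langle b\rangle$. Then $Y_0$ is faithful, and $I_\KK(\Gamma_0,Y_0)$ is spanned by $(1-a)(1-b)$ for every field $\KK$.
\end{lemma}

\begin{proof}
The two subgroups intersect trivially. A function $f$ on $\Gamma_0$ lies in the kernel exactly when $f(ga)=f(gb)=-f(g)$ for all $g$.
\end{proof}

\begin{lemma}\label{lem:p}
For each prime $p$ there are a finite group $\Gamma_p$ and a faithful $\Gamma_p$-set $Y_p$ such that $I_\KK(\Gamma_p,Y_p)$ is one-dimensional if $\operatorname{char}\KK=p$, and is zero otherwise.
\end{lemma}

\begin{proof}
Choose a prime $q\equiv1\pmod p$. Let $\Gamma_p$ be a simple alternating group large enough to contain both $P\cong(\Z/p)^2$ and a nonabelian group $F=Q\rtimes\Z/p$ with $Q\cong\Z/q$. Let $Y_p$ be the disjoint union of the sets $\Gamma_p/C$ over all subgroups $C$ of order $p$. The action is faithful because $\Gamma_p$ is simple.

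A function $f$ on $\Gamma_p$ lies in $I_\KK(\Gamma_p,Y_p)$ exactly when its sum over every coset $gC$ is zero. Suppose that this holds. Adding these equations over the $p+1$ subgroups of order $p$ in $P$ gives
\[
0=pf(g)+\sum_{h\in P}f(gh)=pf(g).
\]
So $f=0$ unless $\operatorname{char}\KK=p$.

Suppose that $\operatorname{char}\KK=p$. Adding the equations over the $q$ subgroups of order $p$ in $F$ gives
\[
0=qf(g)+\sum_{h\in F\setminus Q}f(gh).
\]
The last sum is unchanged when $g$ is replaced by $gk$ with $k\in Q$. So $f$ is right $Q$-invariant. The same holds for every conjugate of $Q$, and these generate $\Gamma_p$. Hence $f$ is constant. Conversely, constant functions lie in the kernel in characteristic $p$.
\end{proof}

The next action is the one used in Schreier's classical proof of residual finiteness for free groups. Failure of weak containment for quasi-regular representations is also the mechanism behind the vanishing criterion of \cite{Hume25}.

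\begin{lemma}\label{lem:infty}
Let $\Gamma_\infty=\langle a,b,c\mid a^2,b^2,c^2\rangle$. There is a faithful $\Gamma_\infty$-set $Y_\infty$ such that $I_\KK(\Gamma_\infty,Y_\infty)=0$ for every field $\KK$, while
\[
I_*(\Gamma_\infty,Y_\infty)\cong\cs_r(\Gamma_\infty).
\]
\end{lemma}

\begin{proof}
For a reduced word $w=w_n\cdots w_1$, let $Y_w=\{0,\dots,n\}$. Let a generator $v$ exchange $i-1$ and $i$ whenever $w_i=v$, and fix all other points. This defines an action because consecutive letters of $w$ differ. Put $Y_\infty=\bigsqcup_wY_w$.

The only element of length at most $n$ that takes $0$ to $n$ in $Y_w$ is $w$. So if $w$ has maximal length in the support of $f\in\KK\Gamma_\infty$, then $\sigma(f)$ has the nonzero entry $f(w)$. Thus $I_\KK=0$, and the action is faithful.

Each $y\in Y_\infty$ is moved by at most two generators, so it is fixed by some generator $v$. Choose a generator $v'\ne v$, and a generator $v''$ fixing $v'y$. Then $vv'v''v'$ fixes $y$. This element equals $vv'$ or is cyclically reduced of length four, so it has infinite order. Hence there is a finite set $P$ of elements of infinite order whose fixed sets cover $Y_\infty$.

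Fix $n>|P|$, and put
\[
m_g=\frac1n\sum_{j=1}^ng^j,\qquad h=\sum_{g\in P}m_g^*m_g .
\]
The operator $\sigma(m_g^*m_g)$ dominates the projection onto the functions supported on the fixed set of $g$. So $\sigma(h)\ge1$. On the other hand, the canonical trace of $h$ is $|P|/n<1$, so $\lambda(h)\not\ge1$ in the regular representation $\lambda$. Therefore $(1-h)_+$ is a nonzero element of $I_*$.

By the definition of the norm, $\lambda$ is injective on $I_*$. It thus maps $I_*$ isomorphically onto a nonzero closed ideal of $\cs_r(\Gamma_\infty)$. This algebra is simple \cite{PS}.
\end{proof}

\subsection{Prescribing the ideal lattices}

For a Hausdorff groupoid $\Hh$, choose a countable dense set of units, and let $R(\Hh)$ be the union of their source fibres, with the action by left multiplication.

\begin{lemma}\label{lem:prod}
Let $\Hh$ be Hausdorff, and let $Y$ be a faithful set for a countable group $\Gamma$. Then $X=R(\Hh)\times Y$ is a faithful $(\Hh\times\Gamma)$-set, and
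\begin{align*}
I_\KK(\Hh\times\Gamma,X)&=A_\KK(\Hh)\otimes I_\KK(\Gamma,Y),\\
D(\Hh\times\Gamma,X)&=\cs_r(\Hh)\otimes_{\min}D(\Gamma,Y).
\end{align*}
If $I_*(\Gamma,Y)$ is unital or zero, then $I_*(\Hh\times\Gamma,X)=\cs_r(\Hh)\otimes_{\min}I_*(\Gamma,Y)$.
\end{lemma}

\begin{proof}
Since $\Hh$ is Hausdorff, an open bisection that is not contained in the unit space contains a nonempty open set $B\times\{g\}$ such that $g\ne e$ or $B\cap\Hh^{(0)}=\emptyset$. In either case it moves a point of $X$.

All functions in $A_\KK(\Hh)$ and $\cs_r(\Hh)$ are continuous, and $R(\Hh)$ is dense in $\Hh$. So both algebras act faithfully through $R(\Hh)$. The representation on $X$ is the tensor product of those on $R(\Hh)$ and $Y$, which gives the two displayed formulas. The final assertion holds because $I_*(\Gamma,Y)$ is then a direct summand of $D(\Gamma,Y)$, and $\sigma$ is faithful on the other summand.
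\end{proof}

\begin{thm}\label{thm:main}
Let $\Hh_0$, $\Hh_\infty$ and $\Hh_p$, for $p$ prime, be second-countable Hausdorff ample groupoids, possibly empty. There is a second-countable, minimal, effective ample groupoid $\G$ on the Cantor set such that $A_\Z(\G)$ is finitely generated and:
\begin{enumerate}
\item $\Lat^\circ A_\KK(\G)\cong\Lat A_\KK(\Hh_0)$ for every field $\KK$ of characteristic zero;
\item $\Lat^\circ A_\KK(\G)\cong\Lat A_\KK(\Hh_0)\times\Lat A_\KK(\Hh_p)$ for every field $\KK$ of characteristic $p$;
\item $\Lat^\circ\cs_r(\G)\cong\Lat\cs_r(\Hh_0)\times\Lat\cs_r(\Hh_\infty)$, and
\[
J(\G)\cong\Kk\otimes\Big(\cs_r(\Hh_0)\oplus\big(\cs_r(\Hh_\infty)\otimes_{\min}\cs_r(\Gamma_\infty)\big)\Big).
\]
\end{enumerate}
If $\Hh_\infty$ is empty and the other groupoids are amenable, then $\cs_r(\G)$ is nuclear.
\end{thm}

\begin{proof}
Let $v$ range over $0$, $\infty$ and the primes. Apply Theorem~\ref{thm:realize} to
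\[
\Hh=\bigsqcup_v\Hh_v\times\Gamma_v,\qquad X=\bigsqcup_vR(\Hh_v)\times Y_v .
\]

By Lemma~\ref{lem:prod}, we have $I_\KK(\Hh,X)=\bigoplus_vA_\KK(\Hh_v)\otimes I_\KK(\Gamma_v,Y_v)$. By Lemmas~\ref{lem:zero}--\ref{lem:infty}, the ideal $I_\KK(\Gamma_v,Y_v)$ is one-dimensional if $v=0$ or $v=\operatorname{char}\KK$, and is zero otherwise. A group acts by scalars on a one-dimensional ideal of its group algebra. So in the first case the ideals contained in the $v$th summand are the spaces $I'\otimes I_\KK(\Gamma_v,Y_v)$, with $I'$ an ideal of $A_\KK(\Hh_v)$. Since Steinberg algebras have local units, every ideal splits along the direct sum. This proves (1) and (2).

The algebra $D(\Hh,X)$ is the $c_0$-sum of the algebras $\cs_r(\Hh_v)\otimes_{\min}D(\Gamma_v,Y_v)$. The same lemmas give
\[
I_*(\Hh,X)\cong\cs_r(\Hh_0)\oplus\big(\cs_r(\Hh_\infty)\otimes_{\min}\cs_r(\Gamma_\infty)\big).
\]
When one factor is exact, every closed ideal of a minimal tensor product is the closed span of the products of ideals that it contains \cite[Corollary~9.4.6]{BO}. The algebra $\cs_r(\Gamma_\infty)$ is simple, and it is exact because $\Gamma_\infty$ is virtually free. So tensoring with it preserves ideal lattices, and (3) follows.

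Under the last hypothesis, $D(\Hh,X)$ is a $c_0$-sum of matrix algebras over the nuclear algebras $\cs_r(\Hh_v)$. So Theorem~\ref{thm:realize}(4) applies.
\end{proof}

\begin{cor}
Let $\mathcal L_\infty$ and $\mathcal L_p$, for $p$ prime, be finite distributive lattices. There is a minimal effective ample groupoid $\G$, with $A_\Z(\G)$ finitely generated, such that $A_\KK(\G)$ is simple in characteristic zero, $\Lat^\circ A_\KK(\G)\cong\mathcal L_p$ in characteristic $p$, and $\Lat^\circ\cs_r(\G)\cong\mathcal L_\infty$.
\end{cor}

\begin{proof}
Every finite distributive lattice is the ideal lattice of a separable AF algebra \cite{BE}. The Steinberg algebra of the corresponding AF groupoid has the same Bratteli diagram, and hence the same ideal lattice, over every field. Apply Theorem~\ref{thm:main} to these groupoids, with $\Hh_0$ empty.
\end{proof}

\begin{cor}
There is an ample groupoid $\G$ whose Steinberg algebra is finitely generated and simple over every field, and such that the ideal lattice of every separable $\cs$-algebra is isomorphic to an interval in $\Lat\cs_r(\G)$.
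\end{cor}

\begin{proof}
Let $\Hh_\infty$ be Willett's groupoid \cite{Wil}, and let the others be empty. This is a Hausdorff ample group bundle with the free group $F_2$ as a fibre, and its full and reduced $\cs$-algebras agree. So $\cs(F_2)$ is a quotient of $\cs_r(\Hh_\infty)$. If $B$ is separable, then $\Kk\otimes B$ is singly generated \cite{OZ}. Its unitization is therefore generated by two unitaries, and is a quotient of $\cs(F_2)$.
\end{proof}

\subsection{Failure of density with abelian isotropy}

For ample groupoids, $\s_\CC(\G)$ has the same closure as the set of singular functions in Connes' algebra \cite{GH}. So the next result shows that the density theorem of \cite{GH} does not follow from its hypothesis on the isotropy groups alone. The input is a principal groupoid of the kind studied by Alekseev and Finn-Sell \cite{AFS}, and the use of a Kazhdan projection goes back to \cite{HLS}.

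\begin{thm}
There is a minimal effective ample groupoid $\G$ on the Cantor set, each of whose isotropy groups is trivial, $\Z$ or $(\Z/2)^2$, such that $\s_\CC(\G)$ is not dense in $J(\G)$.
\end{thm}

\begin{proof}
Let $Q_n=SL_3(\Z/2^n\Z)$ and $Q_\infty=\varprojlim Q_n$. The sets $Q_n$ are the levels of a rooted tree with boundary $Q_\infty$, and $SL_3(\Z)$ acts by left translation on the compact space $\bigsqcup_nQ_n\sqcup Q_\infty$. Let $\Pp$ be the groupoid of germs. The points of each $Q_n$ are isolated and the action on $Q_\infty$ is free. So $\Pp$ is principal, and hence Hausdorff. Fix $z\in Q_\infty$.

Since $SL_3(\Z)$ has property (T), its full $\cs$-algebra contains a projection that acts in every representation as the projection onto the invariant vectors. Let $k$ be its image in $\cs_r(\Pp)$. Then $L_z(k)=0$, while $\|L_u(k)\|=1$ for $u\in Q_n$.

Suppose that $f\in A_\CC(\Pp)$ and $L_z(f)=0$. Then $f$ vanishes over $Q_\infty$, because the orbit of $z$ is dense there. As $f$ has compact open support, it is supported over finitely many $Q_n$. Hence $\|k-f\|_r\ge1$.

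Put $\Hh=\Pp\times\Gamma_0$ and
\[
X=\big((R(\Pp)\times Y_0)\sqcup(\Pp_z\times\Gamma_0)\big)\times\N .
\]
This pair is admissible. By Lemmas~\ref{lem:zero} and~\ref{lem:prod},
\[
I_*(\Hh,X)=\ker L_z\otimes\CC(1-a)(1-b)\subseteq\cs_r(\Pp)\otimes\CC\Gamma_0 .
\]
By the preceding paragraph, $I_\CC(\Hh,X)$ is not dense in this ideal. Theorems~\ref{thm:alg} and~\ref{thm:an} now show that $\s_\CC(\G)$ is not dense in $J(\G)$ for $\G=\G(\Hh,X)$.

By the proof of Lemma~\ref{lem:embed}, the isotropy group of $\G$ at a finite word is an isotropy group of $\Hh$, and so is $\Gamma_0$. At an infinite word, each isotropy element is the germ of some $s_\alpha s_\beta^{-1}$ and is determined by $|\alpha|-|\beta|$. So the isotropy group there embeds in $\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} V. Alekseev and M. Finn-Sell, \emph{Non-amenable principal groupoids with weak containment}, Int. Math. Res. Not. IMRN (2018), 2332--2340.

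\bibitem{BE} O. Bratteli and G.A. Elliott, \emph{Structure spaces of approximately finite-dimensional $\cs$-algebras, II}, J. Funct. Anal. \textbf{30} (1978), 74--82.

\bibitem{BGHL} K.A. Brix, J. Gonzales, J.B. Hume and X. Li, \emph{On Hausdorff covers for non-Hausdorff groupoids}, preprint, 2025.

\bibitem{BO} N.P. Brown and N. Ozawa, ``$\cs$-algebras and finite-dimensional approximations'', Grad. Stud. Math., vol. 88, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{CEPSS} L.O. Clark, R. Exel, E. Pardo, A. Sims and C. Starling, \emph{Simplicity of algebras associated to non-Hausdorff groupoids}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3669--3712.

\bibitem{GNSV} E. Gardella, V. Nekrashevych, B. Steinberg and A. Vdovina, \emph{Simplicity of $\cs$-algebras of contracting self-similar groups}, preprint, 2025.

\bibitem{GH} J. Gonzales and J.B. Hume, \emph{On dense subalgebras of the singular ideal in groupoid $\cs$-algebras}, preprint, 2025, arXiv:2511.04391.

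\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem{Hume25} J.B. Hume, \emph{Characterizations of zero singular ideal in \'etale groupoid $\cs$-algebras via compressible maps}, preprint, 2025, arXiv:2509.07262.

\bibitem{Hume26} J.B. Hume, \emph{Quasi-regular representations, algebraic covers, and singular ideals}, preprint, 2026, arXiv:2612.01690.

\bibitem{Kum} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. \textbf{217} (2004), 275--289.

\bibitem{MS} D. Mart\'inez and N. Szak\'acs, \emph{Algebraic singular functions are not always dense in the ideal of $\cs$-singular functions}, preprint, 2025, arXiv:2510.01947.

\bibitem{Nek16} V. Nekrashevych, \emph{Growth of \'etale groupoids and simple algebras}, Internat. J. Algebra Comput. \textbf{26} (2016), 375--397.

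\bibitem{NN} B.H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{OZ} C.L. Olsen and W.R. Zame, \emph{Some $\cs$-algebras with a single generator}, Trans. Amer. Math. Soc. \textbf{215} (1976), 205--217.

\bibitem{PS} W.L. Paschke and N. Salinas, \emph{$\cs$-algebras associated with free products of groups}, Pacific J. Math. \textbf{82} (1979), 211--221.

\bibitem{Pim} M.V. Pimsner, \emph{A class of $\cs$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, in: Free probability theory, Fields Inst. Commun. \textbf{12} (1997), 189--212.

\bibitem{St} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. \textbf{223} (2010), 689--727.

\bibitem{SS21} B. Steinberg and N. Szak\'acs, \emph{Simplicity of inverse semigroup and \'etale groupoid algebras}, Adv. Math. \textbf{380} (2021), 107611.

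\bibitem{SS23} B. Steinberg and N. Szak\'acs, \emph{On the simplicity of Nekrashevych algebras of contracting self-similar groups}, Math. Ann. \textbf{386} (2023), 1391--1428.

\bibitem{Wil} R. Willett, \emph{A non-amenable groupoid whose maximal and reduced $\cs$-algebras are the same}, M\"unster J. Math. \textbf{8} (2015), 241--252.

\end{thebibliography}
\end{document}
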